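\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,fullpage}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\rule{6pt}{6pt}$\medskip}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathrm{E}}

\title{A composition theorem in communication complexity via compression of protocols to queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds on the randomised communication complexity of composed problems $f\circ g^n$, where neither the outer relation $f$ nor the inner function $g$ is restricted to a special family. The direct sum problem is the case where $f$ is the identity. Chattopadhyay, Filmus, Koroth, Meir and Pitassi conjectured the bound $\Omega(\DT(f)\cdot\IC(g))$, randomised query complexity times information complexity, whenever $\IC(g)$ exceeds a large multiple of $\log n$. We prove this bound for every $f$ and every such $g$ when the inner function is the XOR of two copies of $g$. For $g$ itself we prove it when $\DT(f)=\Omega(n)$, and we obtain optimal weaker bounds in other cases. The proofs compress a protocol, with any number of rounds, into a decision tree that samples its transcript exactly.

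We also show that the conjecture is false as stated, even for a total inner function. So some modification such as the XOR is necessary.
\end{abstract}

\section{Introduction}

Let $g$ be a two-party function with values $\pm1$, possibly defined only under a promise, and let $f$ be a relation with inputs in $\{\pm1\}^n$. In the {\em composed problem} $f\circ g^n$, Alice holds $x_1,\ldots,x_n$ and Bob holds $y_1,\ldots,y_n$. They must solve $f$ on the string $z$ with $z_i=g(x_i,y_i)$. They can do so by following a decision tree for $f$ and evaluating $g$ at each query. The question is whether they can do much better.

When $f$ asks for all of $z$, this is the direct sum problem. Jain, Radhakrishnan and Sen~\cite{JRS}, following Chakrabarti et al.~\cite{CSWY}, approached it by dividing the information cost of a protocol among the coordinates and then compressing the protocol for one coordinate. Later work identified the cost per copy as the information complexity $\IC(g)$~\cite{BR,Bra}, which can be far below the communication complexity~\cite{GKR}. For general $f$, Chattopadhyay et al.~\cite{CFKMP} therefore conjectured that
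\begin{equation}\label{eq:conj}
R(f\circ g^n)=\Omega(\DT(f)\cdot\IC(g))\qquad\mbox{whenever }\IC(g)\ge K\log n .
\end{equation}
Here $R$ is randomised communication complexity, $\DT$ is randomised query complexity, and $K$ is a large constant. Write $g^{\oplus2}$ for the XOR of two copies of $g$. We prove the following.

\paragraph{Theorem:} For every relation $f$ and every $g$ with $\IC(g)\ge K\log n$,
\[
R(f\circ(g^{\oplus2})^n)=\Omega(\DT(f)\cdot\IC(g)).
\]

Isolating one coordinate is no longer enough, because we must produce an adaptive algorithm for $f$. Instead we remove the coordinates one at a time, replacing each by a rare query to $z_i$. When none is left, the protocol has become a decision tree. The argument has two parts.

The first part finds a hard distribution for $g$. Under it, a protocol of information cost $\kappa$ moves Bob's estimate of the value of $g$ by only about $\sqrt{\kappa/\IC(g)}$. This holds even when $\kappa$ is tiny, and even when the cost is measured on just one of the two values of $g$.

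The second part removes a coordinate. We make Bob's input to the first copy of $g$ public, and Alice's input to the second. Each player's behaviour then depends on one hidden sign, and the transcript depends on $z_i$ only through the product of the two estimates of these signs. That product has order $\kappa/\IC(g)$, which is the query probability we can afford. Neither player knows both estimates, so we use a doubling scheme to achieve this probability while the protocol runs. Arranging a query reveals logarithmically many bits about the remaining coordinates, but each query is matched by $\Omega(\IC(g))$ bits of information that leave the protocol. This is the source of the threshold $K\log n$.

\subsection{Previous results}

Lifting theorems originate with Raz and McKenzie~\cite{RM}. For randomised protocols they are known for the index function~\cite{GPW} and for inner functions of discrepancy $n^{-\Omega(1)}$~\cite{CFKMP,MM}. The latter condition excludes, for example, every function that has a constant-cost protocol with bias $1/\mathrm{polylog}(n)$. For arbitrary inner functions, Iyer~\cite{Iyer} has deterministic bounds. Sawettamalya~\cite{Saw} recently proved the distributional bound $\Omega(\mathrm{Inf}(f)\,\IC_\mu(g)-n)$, where $\mathrm{Inf}$ is total influence, and a bound for symmetric $f$. That paper lists (\ref{eq:conj}) as open, along with its weakening to polynomial dependence on $\DT(f)$ and $\IC(g)$.

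Several of our tools have antecedents. Inserting a middle function between $f$ and $g$ is familiar from query complexity, where Anshu et al.~\cite{AGJ} use an XOR of $O(\log n)$ copies. Lemma~\ref{lem:hard} adapts the forecasting minimax method of Ben-David and Blais~\cite{BB}. Lemma~\ref{lem:onesided} uses a variant of the information odometer of Braverman and Weinstein~\cite{BW}, which G\"o\"os et al.~\cite{GJPW} applied to one-sided information costs. Simulating a coordinate online with a rare query follows~\cite{GLSS,BBGM}, where the simulated object is a decision tree. The outer relation of Section~\ref{sec:imposs} comes from~\cite{GLSS}. The new ingredients are the two-party simulation of Lemma~\ref{lem:remove} and the accounting that allows it to be iterated.

\subsection{Our results}

Throughout, $n\ge2$, and $K$ is a sufficiently large absolute constant. Call $g$ {\em flippable} if there is a map $y\mapsto\bar y$ with $g(x,\bar y)=-g(x,y)$ wherever $g(x,y)$ is defined. Any function becomes flippable if Bob multiplies its value by one extra input sign.

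\begin{result}[Compression to queries]\label{res:compress}
Suppose $\IC(g)\ge K\log n$. There are distributions $\lambda_+,\lambda_-$ on the inputs where $g^{\oplus2}$ equals $+1$ and $-1$ with the following property. For every protocol on $n$ copies with $C\le n\,\IC(g)$ bits of communication, some randomised decision tree, given $z$, samples exactly the transcript under $\lambda_{z_1}\times\cdots\times\lambda_{z_n}$. It makes $O(1+C/\IC(g))$ queries in expectation.
\end{result}

\begin{result}[Composition]\label{res:comp}
Let $f$ be any relation with $\DT(f)\ge1$.
\begin{enumerate}
\item[(a)] If $\IC(g)\ge K\log n$, then $R(f\circ(g^{\oplus2})^n)=\Omega(\DT(f)\,\IC(g))$.
\item[(b)] If $g$ is flippable and $\IC(g)\ge K\log^2n$, then $R(f\circ g^n)=\Omega(\DT(f)\sqrt{\IC(g)})$.
\item[(c)] If $\IC(g)\ge K\frac{n}{\DT(f)}\log n$, then $R(f\circ g^n)=\Omega(\IC(g)\,\DT(f)^2/n)$.
\end{enumerate}
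\end{result}

\begin{result}[Limits of composition]\label{res:limits}
Bounds (b) and (c) are attained, up to constant factors, by a promise function. Conjecture (\ref{eq:conj}) fails by a factor $\Omega(\log n)$ for a total function.
\end{result}

\subsection{Organisation of the rest of the paper}

Section~\ref{sec:prelim} gives the background. Section~\ref{sec:hard} constructs the hard distribution, and Section~\ref{sec:remove} removes one coordinate. Section~\ref{sec:comp} proves Results~\ref{res:compress} and~\ref{res:comp}, and Section~\ref{sec:imposs} proves Result~\ref{res:limits}. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information theoretic background}

Logarithms are to base 2. We write $\KL(\alpha\|\beta)$ for the relative entropy between bits that equal 1 with probabilities $\alpha$ and $\beta$. The following estimates are standard.

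\begin{fact}\label{fact:kl}
\mbox{}
\begin{enumerate}
\item[(a)] $(\alpha-\beta)^2\le\KL(\alpha\|\beta)\le 2(\alpha-\beta)^2/(\beta(1-\beta))$.
\item[(b)] For $\eta\le1/2$, both $\KL(\alpha\|\eta)$ and the binary entropy $H(\alpha)$ are at most $\alpha\log(1/\eta)+2\eta$.
\item[(c)] A random sign with mean $m$ has entropy at most $1-m^2/2$.
\item[(d)] (Doob) A martingale $M_0,\ldots,M_r$ satisfies $\E\max_jM_j^2\le4\E M_r^2$.
\end{enumerate}
\end{fact}

\subsection{Communication complexity background}

Input sets are finite. Protocols have bounded length and may use private and public coins. The transcript $T$ includes the public coins, which do not count as communication, and it determines the output. We regard each message as drawn afresh from a distribution determined by the sender's input and the transcript so far. Every protocol can be put in this form without changing the joint distribution of inputs and transcript.

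We define $R$ with error $1/4$ and $\DT$ with error $1/3$, both in the worst case. For Boolean functions these constants are immaterial. The {\em information cost} of a protocol $\pi$ under $\mu$ is
\[
\IC_\mu(\pi)=I(X:T\mid Y)+I(Y:T\mid X).
\]
We set $\IC(g)=\inf_\pi\max_\mu\IC_\mu(\pi)$, where $\pi$ has error at most $1/3$ on each input in the domain of $g$, and $\mu$ is supported on that domain. We abbreviate $J=\IC(g)$ and $S=g(X,Y)$, and write $\mu_s$ for $\mu$ conditioned on $S=s$.

\begin{fact}[see \cite{BBCR,BR,Bra}]\label{fact:ic}
\mbox{}
\begin{enumerate}
\item[(a)] $\IC_\mu(\pi)$ is continuous and concave in $\mu$, and affine under public mixtures of protocols. Running $\pi_2$ after $\pi_1$ costs $\IC_\mu(\pi_1)+\E\,\IC_{\mu|T_1}(\pi_2)$.
\item[(b)] Suppose that before each bit the listener forms a prediction $\beta$, from his input and the transcript, of the probability $\alpha$ with which the speaker sends 1. Then $\IC_\mu(\pi)\le\E\sum\KL(\alpha\|\beta)$. Equality holds if the predictions are the conditional probabilities under $\mu$.
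\item[(c)] If the input consists of independent pairs $(X_j,Y_j)$, the information cost is at least
\[
\textstyle\sum_j\big[I(X_j:T\mid X_{<j}Y_{\ge j})+I(Y_j:T\mid X_{\le j}Y_{>j})\big].
\]
\end{enumerate}
\end{fact}

An {\em oracle protocol} has two kinds of steps. A player may send a symbol from a finite alphabet, or the transcript may specify an index $j$, whereupon $z_j$ is queried and appended to the transcript. For fixed $z$ this is an ordinary protocol. An oracle protocol whose players have no inputs is a randomised decision tree.

\section{A hard distribution for the inner function}\label{sec:hard}

A {\em forecast} is a function $\phi(Y,T)\in[-1,1]$, and its {\em score} is $\E[2S\phi-\phi^2]$. The best forecast is $p=\E[S\mid Y,T]$, whose score is $\E p^2$.

\begin{lemma}\label{lem:hard}
Let $0<\eta\le1/4$, and let $J$ exceed a sufficiently large multiple of $\log(1/\eta)$. There is a distribution $\mu$ on the domain of $g$, with $S$ uniform and independent of $Y$, under which every forecast for every protocol $\pi$ has score at most $20\,\IC_\mu(\pi)/J+\eta$.
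\end{lemma}
\begin{proof}
Delete every $y$ for which $g(\cdot,y)$ does not take both values. This lowers the information complexity by at most 2, since Bob can announce that case and its answer. Put $L=J/20$ and $\eta_0=\eta^2/4$, and define
\[
\Phi(\mu,\pi,\phi)=\E_\mu[2S\phi-\phi^2]-\IC_\mu(\pi)/L .
\]
We first claim that some $\mu^0$ has $\Phi\le\eta_0$ for all $(\pi,\phi)$.

Suppose not. By Fact~\ref{fact:ic}(a), $\Phi$ is continuous and convex in $\mu$ and affine under public mixtures. Compactness and the minimax theorem give one pair $(\pi,\phi)$ with $\Phi\ge\eta_0$ for every $\mu$. In particular, its score is at least $\eta_0$ on every fixed input.

Run $\pi$ repeatedly with fresh coins, and let $Z$ be the running sum of the forecasts $\phi_1,\phi_2,\ldots$. After each run Bob says whether to stop. He stops when $|Z|\ge4$, or after $k=\lceil100/\eta_0\rceil$ runs, and announces the sign of $Z$. Let $\tau$ be the number of runs. Since $|Z|\le5$ throughout,
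\begin{equation}\label{eq:wald}
\textstyle\E\sum_{j\le\tau}(2S\phi_j-\phi_j^2)\le10 .
\end{equation}
On a fixed input this gives $\E\tau\le10/\eta_0$, so $\Pr[\tau=k]\le1/10$. Using $e^{-w}\le1-w+w^2$ for $|w|\le1$, we also have
\[
\E e^{-S\phi/2}\le1-\tfrac14\E[2S\phi-\phi^2]\le1 .
\]
Thus $e^{-SZ/2}$ is a supermartingale, and $SZ\le-4$ at the end with probability at most $e^{-2}$. The total error is below $1/3$.

Now take any input distribution. Conditioned on the history, the cost of the next run is at most $L$ times its expected score. By (\ref{eq:wald}), the runs cost at most $10L$ in total. The stopping messages and the answer cost at most $\log k+1$. Hence $J\le J/2+\log k+3$, a contradiction. This proves the claim.

Applying the claim to the empty protocol gives $\E\,(\E[S|Y])^2\le\eta_0$ under $\mu^0$. We can therefore balance the two values of $S$ for each $y$ by adding total mass $\epsilon=\E\,|\E[S|Y]|\le\eta/2$. Let $\mu$ be the renormalised distribution. Since $\Phi$ is convex and never exceeds 1, we get $\Phi(\mu,\pi,\phi)\le\eta_0+\epsilon\le\eta$.
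\end{proof}

In the application $z$ is fixed, so we can only charge the cost under one of $\mu_+,\mu_-$. The next lemma shows that either will do.

\begin{lemma}\label{lem:onesided}
Let $N$ be sufficiently large, and let $J$ exceed a sufficiently large multiple of $\log N$. There is a distribution $\mu$ on the domain of $g$, with $S$ uniform and independent of $Y$, such that for every protocol $\pi$ of at most $N$ bits and each $s\in\{\pm1\}$,
\[
\E_\mu\,(\E[S\mid Y,T])^2\le O(\IC_{\mu_s}(\pi)/J)+1/N .
\]
\end{lemma}
\begin{proof}
Take $\mu$ from Lemma~\ref{lem:hard} with $\eta=N^{-4}$. Put $\Lambda=J/K_1$, where $K_1$ is a constant chosen below. We may assume $\Lambda\ge\log(1/\eta)$. We build a protocol $\pi'$ that raises an alarm when it becomes expensive.

First precede each bit of $\pi$ by $O(\log N)$ independent noisy copies, each correct with probability $2/3$, so that their majority is wrong with probability at most $\eta^2$. This does not change the information cost under any distribution. In the resulting protocol, let $\alpha$ be the speaker's probability of sending 1 as the next noisy bit. Let $\beta$ be the listener's conditional probability of this under $\mu_s$, with $\beta=1/2$ where it is undefined. Both lie in $[1/3,2/3]$.

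Next, before each noisy bit, perform the following check with public probability $1/\Lambda$. Draw a public uniform $\theta\in[0,1]$ and a public uniform sign $\epsilon$. The speaker sends a flag bit that equals 1 with probability $\max(0,\epsilon(\alpha-\theta))$. The listener replies with an {\em alarm} if the flag is 1 and $\epsilon(\beta-\theta)\le0$. An alarm ends the protocol. Otherwise the players continue, ignoring the check. This defines $\pi'$.

Integrating over $\theta$, a given step raises an alarm with probability $(\alpha-\beta)^2/(4\Lambda)$. Let $\Delta$ be the sum of $(\alpha-\beta)^2$ over the steps reached. Write $\gamma$ and $\gamma_s$ for the alarm probabilities under $\mu$ and $\mu_s$. By Facts~\ref{fact:kl}(a) and~\ref{fact:ic}(b),
\begin{equation}\label{eq:alarm}
\gamma=\frac{\E_\mu\Delta}{4\Lambda},\qquad
\gamma_s=\frac{\E_{\mu_s}\Delta}{4\Lambda}\le\frac{\IC_{\mu_s}(\pi)}{4\Lambda}.
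\end{equation}

We bound $\IC_\mu(\pi')$ by supplying predictions in Fact~\ref{fact:ic}(b) and applying Fact~\ref{fact:kl}.
\begin{itemize}
\item Predict a noisy bit by $\beta$. This costs $O((\alpha-\beta)^2)$.
\item Predict that an original bit equals the majority of its copies with probability $1-\eta$. This costs $O(\eta)$ in expectation.
\item Predict a flag by $\max(0,\epsilon(\beta-\theta))+\eta$. Where $\epsilon(\beta-\theta)>0$, the cost is
\[
O\!\left(\frac{(\alpha-\beta)^2+\eta^2}{|\beta-\theta|+\eta}\right).
\]
Elsewhere it is at most $\log(1/\eta)$ times the flag probability, plus $2\eta$. The average over $\theta$ and $\epsilon$ is $O((\alpha-\beta)^2\log(1/\eta)+\eta)$.
\item Predict an alarm with probability $\eta$. The average cost in a check is again $O((\alpha-\beta)^2\log(1/\eta)+\eta)$.
\end{itemize}
Checks occur with probability $1/\Lambda\le1/\log(1/\eta)$, and there are $O(N\log N)$ steps. Hence
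\[
\IC_\mu(\pi')=O(\E_\mu\Delta+N^{-2})=O(\Lambda\gamma+N^{-2}),
\]
with a constant independent of $K_1$. For large enough $K_1$, Lemma~\ref{lem:hard} now bounds the score of every forecast for $\pi'$ by $\gamma/2+1/(2N)$.

The forecast that is $-s$ on an alarm and 0 otherwise has score $\gamma-2\gamma_s$. Therefore $\gamma\le4\gamma_s+1/N$.

Now let $p=\E[S\mid Y,T]$ for $\pi$, and consider the forecast that is $-s$ on an alarm and $p$ otherwise. Couple $\pi'$ with a complete run of $\pi$. Since $2Sp-p^2\le1$, this forecast has score at least $(\gamma-2\gamma_s)+(\E p^2-\gamma)$. Therefore
\[
\E p^2\le2\gamma_s+\gamma/2+1/(2N)\le4\gamma_s+1/N,
\]
and (\ref{eq:alarm}) completes the proof.
\end{proof}

\section{Replacing a coordinate by a query}\label{sec:remove}

Let $\Pi$ be an oracle protocol in which Alice holds $(U,S_A)$ and Bob holds $(V,S_B)$, where $S_A,S_B$ are signs. Under the {\em reference law} $P_*$, the signs are independent of each other and of $(U,V)$. The sign $S_A$ is uniform, and $S_B$ has mean $q_0\in\{0,1\}$. For $\zeta=\pm1$, let $P_\zeta$ be $P_*$ conditioned on $S_AS_B=\zeta$.

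Given inputs $u,v$ and a partial transcript $t$, let $p$ and $q$ be the conditional means of $S_A$ and $S_B$ under $P_*$. The probability of $t$ is a product of a factor for Alice and a factor for Bob. So the signs remain conditionally independent, $p$ depends only on $(u,t)$ and changes only when Alice speaks, and likewise for $q$ and Bob. In particular,
\begin{equation}\label{eq:tilt}
P_\zeta(t\mid u,v)=P_*(t\mid u,v)\,(1+\zeta pq).
\end{equation}
In expectations, $p$ and $q$ denote the values at the end of the protocol.

\begin{lemma}\label{lem:remove}
Let $N\ge2$, $\Gamma\ge1$ and $1/a_0$ be powers of two with $\Gamma\le1/a_0\le N$ and $q_0\le\Gamma a_0$. Suppose $\Pi$ has at most $N$ steps. There is an oracle protocol $\Pi'$ on inputs $(u,v)$ that may also query a new oracle bit $\zeta$. It uses one more symbol and at most $\log N+3$ more steps than $\Pi$. Its transcript consists of a transcript $T$ of $\Pi$ and additional data $W$. For all oracle values and every distribution of $(U,V)$, putting
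\[
\nu=\Gamma a_0^2+\Gamma\,\E_*p^2+\E_*q^2/\Gamma,
\]
we have:
\begin{enumerate}
\item[(a)] for each $(u,v)$, $T$ has distribution $P_\zeta(\cdot\mid u,v)$;
\item[(b)] $\zeta$ is queried at most once, with probability $O(\nu)$;
\item[(c)] $I(UV:W\mid T)=O(\nu\log N+1/N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le j\le m=\log(1/a_0)$, put
\[
a_j=2^ja_0,\qquad b_j=\min(1,\Gamma a_j),\qquad w_j=a_jb_j .
\]
Thus $w_m=1$. Set $a_{-1}=b_{-1}=w_{-1}=0$. For now fix $u$, $v$, the oracle values and the public coins of $\Pi$.

\paragraph{Refining the reference process.}
We split the choice of each message into private moves, so that $p$ and $q$ cannot jump over the thresholds. Alice keeps a level $j_A$, initially 0, and maintains $|p|\le a_{j_A}$. When she is to speak, she has a distribution on possible messages, namely their law under $P_*$. Each message carries a new value of $p$, and the mean of these values is the current $p$.

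The distributions on messages whose mean lies in $[-a_{j_A},a_{j_A}]$ form a polytope. Each vertex is a point mass or has mean $\pm a_{j_A}$. Alice writes her distribution as a mixture of vertices, picks a vertex according to this mixture, and updates $p$ to its mean. If the vertex is a point mass, she sends that message. Otherwise she increases $j_A$ by one and repeats with the chosen distribution. Once $a_{j_A}=1$, every vertex is a point mass, so the procedure terminates.

Bob does the same with $q$, a level $j_B$, and the thresholds $b_j$. We obtain a finite tree of {\em states} $\omega$, which record the transcript and both private histories. The transcript still has law $P_*$. The values $p$ and $q$ are martingales on this tree, each changing only in its owner's moves. The {\em level} of a state is $j=\max(j_A,j_B)$.

\paragraph{The protocol.}
The players draw a public $\theta\in\{0,\ldots,m\}$ with $\Pr[\theta=j]=w_j-w_{j-1}$. They start in {\em passive} mode, in which they follow the refined reference process and send only the messages of $\Pi$.

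When a player's own level first reaches $\theta$, that player sends the new symbol, which we call an {\em interruption}. If $\theta=0$, an interruption is deemed to occur at the start. The players then query $\zeta$ and choose a public sign $s$ as follows. With probability
\[
\frac{(a_\theta-a_{\theta-1})\,b_\theta}{w_\theta-w_{\theta-1}}
\]
Bob chooses it, giving $s$ probability $(b_\theta+s\zeta q)/(2b_\theta)$. Otherwise Alice chooses it, giving $s$ probability $(a_{\theta-1}+sp)/(2a_{\theta-1})$. The coin that selects the chooser is tossed and sent by Alice.

From then on the players are {\em active}, and the level $j$ is public. Alice multiplies the probability of each of her moves $p\to p'$, and Bob that of each of his moves $q\to q'$, by
\[
\frac{a_j+sp'}{a_j+sp}\qquad\mbox{and}\qquad\frac{b_j+s\zeta q'}{b_j+s\zeta q}
\]
respectively. The new probabilities are nonnegative by the level constraints, and sum to one by the martingale property. A player whose own level rises above $j$ interrupts, and $j$ then increases by one. The interrupting player resumes the unfinished message. The bounds on the alphabet and the number of steps are immediate.

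\paragraph{Correctness.}
We claim that a state $\omega$ of level $j$ is reached in passive mode, and in active mode with sign $s$, with respective probabilities
\begin{equation}\label{eq:mass}
P_*(\omega)(1-w_j)\qquad\mbox{and}\qquad\tfrac12P_*(\omega)(a_j+sp)(b_j+s\zeta q).
\end{equation}
(In particular, the denominators above vanish only at states that are never reached.)

At the start $p=0$ and $|q|\le b_0$, and the rule for $\theta=0$ gives (\ref{eq:mass}). Each move preserves (\ref{eq:mass}) with the old value of $j$, by the choice of multipliers. Suppose the move raises the level from $j-1$ to $j$. Then passive mass $P_*(\omega)(w_j-w_{j-1})$ becomes active. Since
\[
w_j-w_{j-1}=(a_j-a_{j-1})b_j+(b_j-b_{j-1})a_{j-1},
\]
the part of it that receives sign $s$ is $\frac12P_*(\omega)$ times
\begin{align*}
&(a_j-a_{j-1})(b_j+s\zeta q)+(b_j-b_{j-1})(a_{j-1}+sp)\\
&\qquad=(a_j+sp)(b_j+s\zeta q)-(a_{j-1}+sp)(b_{j-1}+s\zeta q).
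\end{align*}
This is exactly the increase that (\ref{eq:mass}) requires, so the claim follows by induction. Summing (\ref{eq:mass}) over the modes and signs gives $P_*(\omega)(1+\zeta pq)$. With (\ref{eq:tilt}), this proves (a).

\paragraph{The number of interruptions.}
The total active mass at a state of level $j+1$ is at most $2w_{j+1}P_*(\omega)\le8w_jP_*(\omega)$. Hence the expected number of interruptions is at most
\[
w_0+8\sum_{j<m}w_j\,P_*[\mbox{level $j+1$ is reached}].
\]
Level $j+1$ is reached only if $\max|p|\ge a_j$, or if $b_j<1$ and $\max|q|\ge b_j$. We always have $w_j\le\Gamma a_j^2$, and $w_j=b_j^2/\Gamma$ when $b_j<1$. Summing the two geometric series bounds the expectation by
\[
O(\Gamma a_0^2+\Gamma\,\E_*\max p^2+\E_*\max q^2/\Gamma).
\]
Apply Doob's inequality and average over $(U,V)$ and the public coins of $\Pi$. The expected number of interruptions is $O(\nu)$, which proves (b).

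\paragraph{The additional information.}
The data $W$ consist of $\theta$, the positions of the interruptions, the chooser and the sign. The bit $\zeta$ is fixed. Let $\rho=O(\nu)$ be the probability of becoming active. Let $W_0=W$ in that event, and let $W_0$ be empty otherwise. A nonempty $W_0$ has a prefix-free description with $O(\log N)$ bits per interruption. By Fact~\ref{fact:kl}(b),
\[
H(W_0)\le H(\rho)+O(\nu\log N)=O(\nu\log N+1/N).
\]

It remains to bound $I(UV:\theta\mid T,W_0)$, to which only passive runs contribute. Given $u,v$, write the probability of ending passively with transcript $t$ as $r\,P_*(t\mid u,v)$, where $r=r(t,u,v)\le1$. The probability that in addition $\theta=j$ is at most $\Pr[\theta=j]\,P_*(t\mid u,v)$. So the conditional law of $\theta$ has relative entropy at most $\log(1/r)$ from its prior. Therefore
\[
I(UV:\theta\mid T,W_0)\le\E_*[r\log(1/r)]\le2\,\E_*[1-r]=2\rho .
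\]
Adding the two bounds proves (c).
\end{proof}

\section{The composition theorem}\label{sec:comp}

We treat three inner functions together:
\[
g^{\oplus2}((x_1,x_2),(y_1,y_2))=g(x_1,y_1)g(x_2,y_2),\qquad
g^{\pm}(x,(y,\sigma))=\sigma\,g(x,y),
\]
and $g$ itself. In the second, $\sigma$ is a sign held by Bob.

\begin{theorem}[Compression to queries]\label{thm:compress}
Let $\Gamma\ge1$ be a power of two, and let $J$ exceed a sufficiently large multiple of $\Gamma\log(nJ)$, with $J\ge2$. Consider one of the following cases:
\begin{center}
(a) $G=g^{\oplus2}$;\qquad (b) $G=g^\pm$ and $\Gamma\ge\sqrt J$;\qquad (c) $G=g$.
\end{center}
There are distributions $\lambda_\pm$ on $G^{-1}(\pm1)$ with the following property. For every protocol on $n$ copies of $G$ with $C\le nJ$ bits, some randomised decision tree, on every input $z$, samples exactly its transcript under $\lambda_z=\prod_i\lambda_{z_i}$. The expected number of queries is
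\[
O(\Gamma C/J+(nJ)^{-2})
\]
in cases (a) and (b), with an additional $O(n/\Gamma)$ in case (c).
\end{theorem}
\begin{proof}
Let $N$ be the least power of two that is at least $(nJ)^3$. Take $\mu$ from Lemma~\ref{lem:onesided}. Exchanging the players in that lemma gives a distribution $\mu'$, under which $S$ is uniform and independent of $X$.

\paragraph{The distributions.}
A coordinate consists of two independent pairs. The first is $(X_1,Y_1)\sim\mu$, with $S_A=g(X_1,Y_1)$. The second depends on the case.
\begin{itemize}
\item In case (a), $(X_2,Y_2)\sim\mu'$ and $S_B=g(X_2,Y_2)$.
\item In case (b), $X_2$ is empty and $Y_2=S_B$ is a uniform sign.
\item In case (c), $X_2$ is empty and $Y_2=S_B=1$.
\end{itemize}
Let $\lambda_\zeta$ be this distribution conditioned on $S_AS_B=\zeta$. Call $D=(Y_1,X_2)$ the {\em public part} of the coordinate. It is independent of $(S_A,S_B)$. Given $D$ and her sign, Alice can sample $X_1$ privately. Given $D$ and his sign, Bob can sample $Y_2$ privately.

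\paragraph{The construction.}
Let $\Pi_0$ be the given protocol. We construct oracle protocols $\Pi_i$ whose inputs are the coordinates after $i$. Write $(U,V)$ for these inputs. In $\Pi_{i-1}$, sample the public part $D$ of coordinate $i$ with public coins, and let the players sample $X_1$ and $Y_2$ as above. The result has the form required in Section~\ref{sec:remove}. Apply Lemma~\ref{lem:remove} with $\zeta=z_i$ to obtain $\Pi_i$. We use $a_0=1/N$ in cases (a) and (b), and $a_0=1/\Gamma$ in case (c).

Each $\Pi_i$ has at most $C+n(\log N+3)$ steps and an alphabet of size at most $n+2$. So it communicates at most $N$ bits, and both Lemmas~\ref{lem:onesided} and~\ref{lem:remove} apply throughout.

By Lemma~\ref{lem:remove}(a), the transcript of $\Pi_i$ contains a correctly distributed transcript of $\Pi_{i-1}$. Hence $\Pi_n$ is a decision tree that samples the required transcript. Moreover, it queries $z_i$ with the same probability as $\Pi_i$ does. Fix $z$, let $\nu_i$ be the quantity $\nu$ of Lemma~\ref{lem:remove} at stage $i$, and put $Q=\sum_i\nu_i$. The tree makes $O(Q)$ queries in expectation, so it remains to bound $Q$.

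\paragraph{The potential.}
For the coordinates still present in $\Pi_i$, let $\mathbf X,\mathbf Y$ be the inputs, $\mathbf S$ all the signs, and $\mathbf D$ all the public parts. With these coordinates distributed according to $z$, define
\[
\Psi_i=I(\mathbf X:T\mid\mathbf Y\mathbf S)+I(\mathbf Y:T\mid\mathbf X\mathbf S)+I(\mathbf X\mathbf Y:T\mid\mathbf D),
\]
where $T$ is the transcript of $\Pi_i$. Then $\Psi_0\le3C$ and $\Psi_n=0$. The last term is needed only in case (b).

Consider stage $i$. Now $T$ is the transcript of $\Pi_{i-1}$, and $\mathbf S',\mathbf D'$ are the signs and public parts of $(U,V)$. Conditioned on $\mathbf S$, the pairs $(X_2,Y_2)$, $(U,V)$, $(X_1,Y_1)$ are independent. Apply Fact~\ref{fact:ic}(c), with the pairs in this order, to the first two terms of $\Psi_{i-1}$. Apply the chain rule to the third. This gives
\begin{equation}\label{eq:split}
\Psi_{i-1}\ge\kappa_A+\kappa_B+\kappa_S+I(U:T\mid VD\mathbf S')+I(V:T\mid UD\mathbf S')+I(UV:T\mid D\mathbf D'),
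\end{equation}
where
\begin{align*}
\kappa_A&=I(X_1:T\mid Y_1X_2U\mathbf S)+I(Y_1:T\mid X_1X_2U\mathbf S),\\
\kappa_B&=I(X_2:T\mid Y_2Y_1V\mathbf S)+I(Y_2:T\mid X_2Y_1V\mathbf S),\\
\kappa_S&=I(S_A:T\mid UVD).
\end{align*}
In two terms of (\ref{eq:split}) we dropped $(S_A,S_B)$ from the conditioning. This can only decrease those terms, because these signs are independent of $(U,V,D)$.

The transcript of $\Pi_i$ is $(D,T,W)$. Adding $W$ to $T$ increases each of the last three terms of (\ref{eq:split}) by at most $I(UV:W\mid DT)$, and turns their sum into $\Psi_i$. Put $\kappa_i=\kappa_A+\kappa_B+\kappa_S$. Lemma~\ref{lem:remove}(c) gives
\[
\Psi_i\le\Psi_{i-1}-\kappa_i+O(\nu_i\log N+1/N).
\]
Summing over $i$,
\begin{equation}\label{eq:total}
\textstyle\sum_i\kappa_i\le3C+O(Q\log N+n/N).
\end{equation}

\paragraph{Charging the queries.}
For a possible value $b$ of $S_B$, define a protocol $\pi^b$ on one input $(X_1,Y_1)$. The players publicly sample $\mathbf S'$, $U$ and $X_2$. Bob privately samples $V$ given $(U,\mathbf S')$, and $Y_2$ given $X_2$ and $S_B=b$. They then run $\Pi_{i-1}$, with the oracle answers fixed according to $z$.

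Under $\mu$, this protocol has the law $P_*$ conditioned on $S_B=b$, and Bob's best forecast is $p$. Also, $\kappa_A$ is the average over $b$ of $\IC_{\mu_s}(\pi^b)$ with $s=z_ib$. The sign $S_B$ has the same marginal under $P_*$ and $P_{z_i}$. Averaging Lemma~\ref{lem:onesided} over $b$ therefore gives
\[
\E_*p^2=O(\kappa_A/J+1/N).
\]

In case (a), the same argument with $\mu'$ and the players exchanged gives $\E_*q^2=O(\kappa_B/J+1/N)$.

In case (b), $S_A$ is uniform under $P_{z_i}$ given $(U,V,D)$. After $T$ is seen, its mean is $(p+z_iq)/(1+z_ipq)$. By Fact~\ref{fact:kl}(c) and (\ref{eq:tilt}),
\[
\kappa_S\ge\frac12\,\E_*\frac{(p+z_iq)^2}{1+z_ipq}\ge\frac14\,\E_*(p+z_iq)^2,
\]
where $0/0$ is read as 0. Hence $\E_*q^2\le8\kappa_S+2\E_*p^2$. Recall that in this case $1/\Gamma\le\Gamma/J$.

In case (c), $q=1$.

Substituting in the definition of $\nu_i$, we get $\nu_i=O(\Gamma\kappa_i/J+\Gamma/N)$ in all cases, plus $O(1/\Gamma)$ in case (c). Sum over $i$ and use (\ref{eq:total}):
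\[
Q=O\Big(\frac\Gamma J\,(C+Q\log N)+\frac{n\Gamma}N\Big),
\]
plus $O(n/\Gamma)$ in case (c). By hypothesis $\Gamma\log N/J$ is a sufficiently small constant, so the term containing $Q$ can be moved to the left side. Finally, $n\Gamma/N\le(nJ)^{-2}$.
\end{proof}

Result~\ref{res:compress} is case (a) with $\Gamma=1$.

\begin{corollary}
Result~\ref{res:comp} holds.
\end{corollary}
\begin{proof}
Take a protocol with $C$ bits and error $1/4$. We may assume $C\le nJ$, since otherwise all three bounds follow from $\DT(f)\le n$. The tree of Theorem~\ref{thm:compress} solves $f$ with error $1/4$. Cutting it off at 12 times its bound on the expected number of queries gives error at most $1/3$.

For (a), take $\Gamma=1$. For (b), note that $g^\pm$ reduces to a flippable $g$ without communication, and take $\sqrt J\le\Gamma<2\sqrt J$. For (c), take $\Gamma=\Theta(n/\DT(f))$, with a constant large enough that the term $O(n/\Gamma)$ contributes at most $\DT(f)/4$ after the cutoff.

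In each case the hypothesis of Result~\ref{res:comp}, with $K$ large, implies the condition on $J$ in Theorem~\ref{thm:compress}. For (c), use $\log J\le\log(J/\Gamma)+\log\Gamma$ and $\Gamma=O(n)$. The term $O((nJ)^{-2})$ contributes at most $1/4$. Hence $\DT(f)=O(\Gamma C/J)$, which gives the three bounds.
\end{proof}

\paragraph{Remarks:}
\ \\
1.\ For total $g$, let $C_{[\,]}(g)$ be the maximum distributional complexity over product distributions, with error $2/5$. Sherstov's compression theorem~\cite{She} gives $C_{[\,]}(g)=O(J\log^2J)$. Under the hypothesis of (a), we therefore have
\[
R(f\circ(g^{\oplus2})^n)=\Omega\big(\DT(f)\,C_{[\,]}(g)/\log^2C_{[\,]}(g)\big).
\]
This is an analogue of the direct sum bound of~\cite{JRS} for every outer relation and any number of rounds.\\
2.\ Since $R(g)\le2^{O(J+1)}$~\cite{Bra}, the hypothesis of (a) holds whenever $R(g)$ exceeds a suitable fixed power of $n$.

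\section{Impossibility of a stronger composition theorem}\label{sec:imposs}

Let $f_\gamma$ be the relation that, given $z\in\{\pm1\}^n$, asks for $w\in\{\pm1\}^n$ with $\langle w,z\rangle\ge\gamma n/2$.

\begin{lemma}\label{lem:bias}
Suppose $g$ has an $O(1)$-bit protocol whose output $w$ satisfies $\E[w\,g(x,y)]\ge\gamma$ on every input in its domain. If $n\ge100/\gamma^2$, then $R(f_\gamma\circ g^n)=O(n)$ and $\DT(f_\gamma)=\Theta(\gamma n)$.
\end{lemma}
\begin{proof}
Run the protocol independently on each coordinate. By Hoeffding's inequality, this fails with probability at most $e^{-\gamma^2n/8}$. The same estimate applies to a tree that queries $\lceil\gamma n\rceil$ coordinates and guesses the rest. Conversely, let $z$ be uniform. A tree with at most $\gamma n/4$ queries needs a contribution of $\gamma n/4$ from the unqueried coordinates. This has probability at most $e^{-\gamma^2n/32}<1/10$.
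\end{proof}

We use three published results.

\begin{fact}\label{fact:known}
\mbox{}
\begin{enumerate}
\item[(a)] \cite{BGPW} For some constant $\varepsilon>0$, a protocol that computes $\mathrm{sign}\langle x,y\rangle$ with error $\varepsilon$ on all $x,y\in\{\pm1\}^k$ with $|\langle x,y\rangle|\ge\sqrt k$ has information cost $\Omega(k)$ under the uniform distribution.
\item[(b)] \cite{KLLRX} Fix $c>0$. Let $\lambda_\pm$ be distributions on $g^{-1}(\pm1)$ such that $\lambda_-(\mathcal R)\ge c\lambda_+(\mathcal R)$ for every rectangle $\mathcal R$ with $\lambda_+(\mathcal R)\ge2^{-M}$. Then $\IC(g)\ge\Omega(M)-O(1)$.
\item[(c)] \cite{Sag} There is a constant $\delta>0$ with the following property. Let $P$ be a symmetric stochastic matrix, let $u,v$ be nonnegative unit vectors, and put $m_t=\langle v,P^tu\rangle$. For each $t\ge2$, either $m_{t+2}\ge\sqrt t\,m_t^{1+2/t}$ or $m_{t+2}m_{t-2}\ge\delta m_t^2$.
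\end{enumerate}
\end{fact}

\begin{theorem}
Result~\ref{res:limits} holds.
\end{theorem}
\begin{proof}
Let $g(x,y)=\mathrm{sign}\langle x,y\rangle$ on $\{\pm1\}^k$, under the promise $|\langle x,y\rangle|\ge\epsilon_0\sqrt k$, where $\epsilon_0$ is a small constant. This function is flippable. A uniform input violates the promise with probability $O(\epsilon_0)+o(1)$, and no protocol has information cost above $2k$. Reduce the error by repetition, and condition on whether the promise holds. Fact~\ref{fact:known}(a) then gives $\Omega(k)\le O(\IC(g))+O(\epsilon_0k)+o(k)$, so $\IC(g)=\Theta(k)$.

Comparing one random position achieves $\gamma=\epsilon_0/\sqrt k$. For $n\ge100k/\epsilon_0^2$, Lemma~\ref{lem:bias} gives $\DT(f_\gamma)=\Theta(n/\sqrt k)$ and $R(f_\gamma\circ g^n)=O(n)$. When $k$ is at least a large multiple of $\log^2n$, bounds (b) and (c) of Result~\ref{res:comp} both apply and equal $\Omega(n)$. So both are tight.

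For a total function, take inputs in $\{0,1\}^{k^3}$ with $k$ large. Let $H_j$ test whether the Hamming distance is at most $j$, and let $E$ test whether it equals $k$. We show that $\IC(E)=\Omega(k\log k)$.

Let $\lambda_+$ be uniform on pairs at distance $k$. Let $\omega_t$ be the distribution of the endpoints of a $t$-step random walk on the cube from a uniform start. The walk repeats a coordinate with probability at most $t^2/k^3$. By symmetry, $\omega_k\ge\lambda_+/2$, and the part of $\omega_{k+2}$ at distance $k$ is $o(1)\cdot\lambda_+$.

Consider a rectangle $\mathcal R=A\times B$ with $\lambda_+(\mathcal R)\ge2k^{-k/4}$. Apply Fact~\ref{fact:known}(c) to the normalised indicator vectors of $A$ and $B$. Then $\omega_t(\mathcal R)$ is $m_t$ times a factor that is at most 1 and independent of $t$. In particular $m_k\ge k^{-k/4}$, so $\sqrt k\,m_k^{2/k}\ge1$. Either alternative in the fact now yields
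\[
\omega_{k-2}(\mathcal R)+\omega_{k+2}(\mathcal R)=\Omega(\omega_k(\mathcal R))=\Omega(\lambda_+(\mathcal R)).
\]
Let $\lambda_-$ be $(\omega_{k-2}+\omega_{k+2})/2$ conditioned on distance different from $k$. Then $\lambda_-(\mathcal R)=\Omega(\lambda_+(\mathcal R))$, and Fact~\ref{fact:known}(b) gives the bound on $\IC(E)$. Since $E$ is determined by $H_k$ and $H_{k-1}$, some $j\in\{k-1,k\}$ has $\IC(H_j)=\Omega(k\log k)$.

Now let the players compare their parities on a public random set of density $1/(2k)$. At distance $d$, the resulting sign has mean $(1-1/k)^d$. This decreases with $d$, and drops by $\Omega(1/k)$ between $d=j$ and $d=j+1$. Let $c$ be the midpoint of these two means. Output a random sign whose mean is half the difference between the observed sign and $c$. This achieves $\gamma=\Omega(1/k)$ for $H_j$. With $n=k^3$, Lemma~\ref{lem:bias} gives $R(f_\gamma\circ H_j^n)=O(n)$, whereas $\DT(f_\gamma)\,\IC(H_j)=\Omega(n\log n)$.
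\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

The conjectured product bound fails as stated. It holds for every inner function above the logarithmic threshold after a single XOR, and without the XOR for every outer relation of linear query complexity.

One case is not settled here. If $g$ is not flippable and $\DT(f)$ is much smaller than $n$, Result~\ref{res:comp}(c) requires $\IC(g)$ to be large. Does the bound $\Omega(\DT(f)\sqrt{\IC(g)})$ hold for every $g$ above a polylogarithmic threshold? Our counterexamples also use relations, so they leave (\ref{eq:conj}) open for Boolean outer functions.

Finally, the logarithmic threshold pays for announcing when an interruption occurs, both in Lemma~\ref{lem:remove} and in the auxiliary protocols of Section~\ref{sec:hard}. Replacing it by a constant in Result~\ref{res:comp}(a) would give randomised lifting with an inner function of constant size.

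\end{document}
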